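# A direct proof of the Figiel–Johnson–Schechtman theorem on natural embeddings of $l_2^n$ into $L_1$

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $X$ be a "natural" $n$-dimensional Hilbertian subspace of $L_1$, such as the span of $n$ Rademacher functions. Write its inclusion map as $UW$, where $W$ is a contraction into an $L_1$ space. Strengthening their work in [FJS1], Figiel, Johnson and Schechtman proved that the identity of $l_1^k$ then factors through $U$, with $k$ exponential in $n$ and a constant independent of $n$ [FJS2, Corollary 12.A]. They derived this from a general criterion [FJS2, Theorem 11]. Theorems 2 and 3 below contain these two results and have much shorter proofs. The estimates also improve: the factorization constant in Corollary 12.A is exponential in $\|U\|^2$, while in Theorem 2 it is $8$.

The only earlier proof known to us is that of [FJS2]. It first builds a quantitative form of Rosenthal's lemma involving two exponents. This is combined with Maurey's change of density, a reduction to finite rank by trace duality, the lifting property of $L_1$, and Theorem 1.3 of [FJS1]. Our proof of Theorem 2 uses none of these, and does not pass through the general criterion. An elementary dichotomy, Proposition 1, says that either $U$ factors the identity of a large $l_1^k$, or $U$ maps the unit ball close to an order interval. We exclude the second case by testing $U^*$ on the functions $x_i/(\sum x_j^2)^{1/2}$, where the $x_i\in X$ come from John's theorem.

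Theorem 3 needs the same dichotomy and one approximation lemma. With little further work we also recover Corollary 12.B of [FJS2] (Corollary 5) and its $C(K)$ result, Theorem 16 (Theorem 6).

Several ideas are borrowed. A qualitative form of Proposition 1 is due to Laustsen, Odell, Schlumprecht and Zsák [LOSZ, Theorem 2.1], whose proof starts with the same greedy choice. We need a linear estimate for $k$, which their argument does not give. The random selection comes from Johnson and Schechtman [JS], and the inversion of a diagonally dominant matrix is as in [FJS2, Lemma 6]. Inequalities of type (1) are familiar for weakly compact operators on $C(K)$ [DJT, Chapter 15]. The Gaussian computation behind (2) is that of Marcinkiewicz and Zygmund [MZ]; it takes the place of the weak Grothendieck inequality in [FJS2]. Finally, Lemma 4 reworks the Hahn–Banach and net arguments of [FJS2, Proposition 13 and Lemma 14], without biduals or liftings.

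## Preliminaries, a dichotomy for operators into $L_1$

This section fixes notation and proves Proposition 1, on which all later results rest. Scalars are real. Every $L_1$ space is represented over a direct sum of finite measure spaces, so that its dual is $L_\infty$. A *density* is a function $\phi\ge0$ with $\int\phi\le1$.

The two constants below are those of [FJS2]. For an operator $T$, put
$$\gamma_T(E)=\inf\{\|A\|\,\|B\| : BTA=id_E\}.$$
For $u\colon Z\to L_1(\mu)$ and $1<p<\infty$, let $C_{1,p}(u)$ be the infimum of the numbers $K$ for which some density $\psi$ satisfies
$$\int|uz|^p\,\psi^{1-p}\le K^p\qquad(\|z\|\le1).$$
Where $\psi$ vanishes, $uz$ is required to vanish and the integrand is $0$. For a subspace $X\subset L_1(\mu)$, $C_{1,p}(X)$ denotes this constant for the inclusion map.

**Proposition 1.** *Let $T\colon Z\to L_1(\mu)$ be a nonzero operator and let $\epsilon,M>0$. Then at least one of the following holds.*

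(i) *$\gamma_T(l_1^k)\le 2/\epsilon$ for some $k>\epsilon M/(16\|T\|)$.*

(ii) *There is a density $\phi$ such that $\int\bigl(|Tz|-M\|T\|\phi\bigr)_+\le\epsilon$ whenever $\|z\|\le1$.*

*In case* (ii), *for all $y\in L_\infty(\mu)$ and $1<t<\infty$,*
$$\|T^*y\|\le\epsilon\|y\|_\infty+\|T\|\Bigl(M\int|y|^t\phi\Bigr)^{1/t}.\tag{1}$$

**Proof.** Dividing $T$ and $\epsilon$ by $\|T\|$, we may take $\|T\|=1$. In case (ii), every $Tz$ with $\|z\|\le1$ splits by truncation as $f'+f''$, where $|f'|\le M\phi$, $\|f'\|_1\le1$ and $\|f''\|_1\le\epsilon$. Hölder's inequality gives $\int|yf'|\le(\int|y|^t|f'|)^{1/t}$, and (1) follows.

Suppose that (ii) fails, so in particular $\epsilon<1$. Then for every $h\ge0$ with $\int h\le M$ there is $z$ in the unit ball with $\int\max(h,|Tz|)>\int h+\epsilon$. Start from $h=0$ and repeat this step until the integral exceeds $M$. We obtain $f_i=Tz_i$, $1\le i\le m$, with $\|z_i\|\le1$ and
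$$H:=\int\max_{i\le m}|f_i|>M,\qquad m\le H/\epsilon .$$
Partition the measure space into sets $F_1,\dots,F_m$ so that the maximum equals $|f_i|$ on $F_i$, and put $a_{ij}=\int_{F_j}|f_i|$. Then $\sum_i a_{ii}=H$ and $\sum_{i,j}a_{ij}\le m$. For $I\subset\{1,\dots,m\}$ let
$$\Psi(I)=\sum_{i\in I}\Bigl(a_{ii}-\frac\epsilon2\Bigr)-\sum_{i,j\in I,\ i\ne j}a_{ij}.$$
If each index is put in $I$ independently with probability $\epsilon/4$, the mean of $\Psi(I)$ is at least
$$\frac\epsilon4\cdot\frac H2-\frac{\epsilon^2}{16}\cdot\frac H\epsilon=\frac{\epsilon H}{16}.$$

Now let $I$ maximize $\Psi$. Its cardinality $k$ satisfies $k\ge\Psi(I)>\epsilon M/16$. Removing an index from $I$ does not increase $\Psi$, so
$$a_{ii}-\sum_{j\in I\setminus\{i\}}a_{ij}\ge\frac\epsilon2\qquad(i\in I).$$
Index $l_1^k$ by $I$, and define contractions $A\colon l_1^k\to Z$ and $B\colon L_1(\mu)\to l_1^k$ by
$$Ae_i=z_i,\qquad Bf=\Bigl(\int_{F_j}f\,\operatorname{sgn}f_j\Bigr)_{j\in I}.$$
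For $v\in l_1^k$ we have
$$\|BTAv\|\ge\sum_{i\in I}|v_i|\Bigl(a_{ii}-\sum_{j\in I\setminus\{i\}}a_{ij}\Bigr)\ge\frac\epsilon2\|v\|.$$
Hence $\|(BTA)^{-1}\|\le2/\epsilon$, and the factorization $id=(BTA)^{-1}B\cdot T\cdot A$ proves (i). ∎

## The $L_1$ theorems

We state the two main theorems and compare them with their originals before turning to the proofs, which are independent of each other.

**Theorem 2.** *Let $X\subset L_1(\mu)$ have dimension $n\ge1$, and suppose that $C_{1,t}(X)\le C\sqrt t$ for $2\le t<\infty$. Let the inclusion map of $X$ equal $UW$, where $W\colon X\to L_1(\nu)$, $\|W\|\le1$, and $U\colon L_1(\nu)\to L_1(\mu)$. Put $D=(2^8C\|U\|)^2$. Then*
$$\gamma_U(l_1^k)\le8\quad\text{for some}\quad k>\frac{2^{16n/D}}{64\|U\|}.$$

Under the same hypotheses, Corollary 12.A of [FJS2] gives $\gamma_U(l_1^k)\le5^{2D}$ for some $k\ge5^{-2D}2^{n/(2D)}$. This follows from Theorem 2, since $\|U\|\ge1$ and $C\sqrt2\ge1$ imply $5^{2D}\ge64\|U\|$.

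**Theorem 3.** *Let $T\colon Z\to L_1(\mu)$ be a nonzero operator, and let $Z_0$ be a subspace of $Z$ with $\dim TZ_0=n<\infty$. Let $1<p<\infty$ and $t=p/(p-1)$. Suppose that $C_{1,p}(u)>24\|T\|$ for every finite rank operator $u\colon Z\to L_1(\mu)$ which agrees with $T$ on $Z_0$. Then*
$$\gamma_T(l_1^k)\le\tfrac12\,5^{n/t}\|T\|^{-1}\quad\text{for some}\quad k>5^{-n/t}\,4^{t-1}.$$

Theorem 11 of [FJS2] assumes $C_{1,p}(u)\ge32\|T\|$. With $\delta=(p-1)n$, it gives $\gamma_T(l_1^k)<5^\delta\|T\|^{-1}$ for some $k>5^{-\delta}2^{n/\delta}$. This follows from Theorem 3, since $n/\delta=t-1$ and $n/t<\delta$. (The factor $\|T\|^{-1}$ is required by homogeneity. It is omitted in the statement of Theorem 11, but appears in Proposition 15 of [FJS2], from which that theorem is deduced.)

**Proof of Theorem 2.** The factorization enters only through the following inequality, valid for all finite sequences $x_i\in X$ and $y_i\in L_\infty(\mu)$:
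$$\sum_i\int x_iy_i\le\Bigl\|\Bigl(\sum x_i^2\Bigr)^{1/2}\Bigr\|_1\ \sup_{\sum a_i^2=1}\Bigl\|U^*\sum a_iy_i\Bigr\|.\tag{2}$$
To prove it, put $w_i=Wx_i$. The left side equals $\int\sum w_i\,U^*y_i\,d\nu$, which by Cauchy–Schwarz is at most
$$\Bigl\|\Bigl(\sum w_i^2\Bigr)^{1/2}\Bigr\|_1\ \Bigl\|\Bigl(\sum(U^*y_i)^2\Bigr)^{1/2}\Bigr\|_\infty .$$
The second factor is the supremum in (2). For the first, take independent centered Gaussian variables $g_i$ with $\mathbb E|g_i|=1$. Then
$$\Bigl\|\Bigl(\sum w_i^2\Bigr)^{1/2}\Bigr\|_1=\mathbb E\Bigl\|\sum g_iw_i\Bigr\|_1\le\mathbb E\Bigl\|\sum g_ix_i\Bigr\|_1=\Bigl\|\Bigl(\sum x_i^2\Bigr)^{1/2}\Bigr\|_1 .$$
This proves (2). Applied to a single pair $x$, $\operatorname{sgn}x$, it gives $\|U\|\ge1$.

Let $t=16n/D$. If $t<2$, the theorem holds with $k=1$. Otherwise $C_{1,t}(X)\le C\sqrt t=\sqrt n/(64\|U\|)$, so there are a density $\psi$ and a number $K<\sqrt n/(32\|U\|)$ such that
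$$\int|x|^t\psi^{1-t}\le K^t\qquad(x\in X,\ \|x\|_1\le1).$$
Apply Proposition 1 to $U$ with $\epsilon=1/4$ and $M=2^t$. Alternative (i) is the desired conclusion, so suppose that (ii) holds with a density $\phi$.

John's theorem [J] provides a Euclidean norm on $X$ dominating $\|\cdot\|_1$, finitely many vectors $u_i$ of length one in both norms, and weights $c_i>0$ with $\sum c_i\,u_i\otimes u_i=id_X$. The vectors $x_i=\sqrt{c_i}\,u_i$ therefore satisfy
$$\sum\|x_i\|_1^2=n,\qquad\Bigl\|\sum a_ix_i\Bigr\|_1\le\Bigl(\sum a_i^2\Bigr)^{1/2}.$$
Put $S=(\sum x_i^2)^{1/2}$ and $s=\int S$. By Minkowski's inequality, $s\ge\sqrt n$. Define
$$G=\Bigl\{S>\frac s4(\phi+\psi)\Bigr\},\qquad y_i=1_G\,\frac{x_i}{S}.$$
The integral of $S$ off $G$ is at most $s/2$, so $\sum\int x_iy_i=\int_GS\ge s/2$.

Now let $\sum a_i^2=1$, $x=\sum a_ix_i$ and $y=\sum a_iy_i=1_G\,x/S$. Then $\|x\|_1\le1$, and $|y|\le1$ by Cauchy–Schwarz. The definition of $G$ and the inequality $\phi(\phi+\psi)^{-t}\le\psi^{1-t}$ give
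$$\int|y|^t\phi\le\Bigl(\frac4s\Bigr)^t\int|x|^t\psi^{1-t}\le\Bigl(\frac{4K}{\sqrt n}\Bigr)^t .$$
Combining (2) with (1), we obtain
$$\frac s2\le s\Bigl(\frac14+\frac{8K\|U\|}{\sqrt n}\Bigr)<\frac s2,$$
a contradiction. ∎

Theorem 3 requires a finite rank operator to which its hypothesis can be applied. The next lemma supplies it.

**Lemma 4.** *Let $X\subset L_1(\mu)$ have dimension $n$, and let $N=5^n$. There are a finite rank operator $P$ on $L_1(\mu)$ and a density $\phi$ such that $3Px=x$ for $x\in X$ and*
$$\|P\|\le1,\qquad|Pf|\le N\|f\|_1\,\phi\quad(f\in L_1(\mu)).\tag{3}$$

**Proof.** Let $\mathcal P$ be the convex set of finite rank operators which satisfy (3) for some density. Let $x=(x_1,\dots,x_n)$ be a basis of $X$, regarded as an $\mathbb R^n$-valued function, and let operators act on it coordinatewise. We claim that $x$ lies in the closure of $\{2Px:P\in\mathcal P\}$ in $L_1(\mu)^n$. By the Hahn–Banach theorem, it suffices to find, for each $y\in L_\infty(\mu)^n$, some $P\in\mathcal P$ with $\int\langle x,y\rangle\le2\int\langle Px,y\rangle$.

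The set $V=\{\int fy:\|f\|_1\le1\}\subset\mathbb R^n$ is bounded, convex and symmetric. Take a maximal family of disjoint sets $v_l+\frac14V$ with $v_l\in V$. They lie in $\frac54V$, so comparing volumes in the span of $V$ shows that there are at most $N$ of them. By maximality, the sets $v_l+\frac12V$ cover $V$. Consequently
$$\|\langle a,y\rangle\|_\infty=\sup_{v\in V}\langle a,v\rangle\le2\max_l\langle a,v_l\rangle\qquad(a\in\mathbb R^n).$$
Using a countable dense set of vectors $a$, we get $\langle x,y\rangle\le2\max_l\langle x,v_l\rangle$ almost everywhere.

Partition the measure space into sets $F_l$ on which this last maximum is attained at $l$. Write $v_l=\int f_ly$ with $\|f_l\|_1\le1$, and put $Pf=\sum_l(\int_{F_l}f)f_l$. Then (3) holds with $\phi=N^{-1}\sum|f_l|$, and
$$\int\langle x,y\rangle\le2\sum_l\Bigl\langle\int_{F_l}x,\ \int f_ly\Bigr\rangle=2\int\langle Px,y\rangle .$$
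This proves the claim.

Take functionals $x_i^*$ on $L_1(\mu)$ biorthogonal to the $x_i$. By the claim there is $P_0\in\mathcal P$ with $\sum\|x_i^*\|\,\|x_i-2P_0x_i\|_1\le1$. The operator $Rf=\sum x_i^*(f)(x_i-2P_0x_i)$ then belongs to $\mathcal P$, and $P=\frac23P_0+\frac13R$ is as required. ∎

**Proof of Theorem 3.** We may take $\|T\|=1$. Let $N=5^n$, and apply Proposition 1 with $\epsilon=4N^{-1/t}$ and $M=4^t$. Again (i) is the desired conclusion, so suppose that (ii) holds with a density $\phi$.

Let $P$ and $\phi_2$ be the operator and the density given by Lemma 4 for $X=TZ_0$. Let $|P|$ be the modulus of $P$, obtained by replacing the kernel of $P$ with its absolute value. On $L_1$ it has the same norm as $P$, so $\phi_1=|P|\phi$ is a density.

For $\|z\|\le1$ write $Tz=f'+f''$, where $|f'|\le M\phi$, $\|f'\|_1\le1$ and $\|f''\|_1\le\epsilon$. Then $|Pf'|\le M\phi_1$ and $|Pf''|\le\epsilon N\phi_2$. Since $t(p-1)=p$,
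$$\int|Pf'|^p\phi_1^{1-p}\le M^{p-1}=4^p,\qquad\int|Pf''|^p\phi_2^{1-p}\le(\epsilon N)^{p-1}\epsilon=4^p .$$
The function $(v,w)\mapsto|v|^pw^{1-p}$ is convex, so the density $\psi=\frac12(\phi_1+\phi_2)$ satisfies $\int|\frac12PTz|^p\psi^{1-p}\le4^p$. Thus $u=3PT$ has $C_{1,p}(u)\le24$. But $u$ has finite rank and agrees with $T$ on $Z_0$, contrary to the hypothesis. ∎

The version of Theorem 2 for quotient maps needs only another proof of (2). Here $C_q$ denotes the Rademacher cotype $q$ constant, $2\le q<\infty$.

**Corollary 5.** *Let $X$ and $C$ be as in Theorem 2. Let $W\colon Y\to L_1(\nu)$ be a contraction, let $U\colon L_1(\nu)\to L_1(\mu)$, and suppose that the image of the unit ball of $Y$ under $UW$ contains the unit ball of $X$. Assume $C_q(Y^*)<\infty$, and put $L=6\sqrt q\,C_q(Y^*)$ and $D=(2^8CL\|U\|)^2$. Then $\gamma_U(l_1^k)\le8L$ for some $k>2^{16n/D}/(64L\|U\|)$.*

Since $5^D\ge64L\|U\|\ge 8L$, we have in particular $\gamma_U(l_1^k)\le5^D$ with $k\ge5^{-D}2^{n/D}$. This is Corollary 12.B of [FJS2].

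**Proof.** Identify $L_\infty(\nu)$ with a space $C(K)$. The $(q,1)$-summing norm of $W^*$ is at most $C_q(Y^*)$. Pisier's factorization theorem [P] (see also [DJT, Chapter 10]) therefore gives a probability measure $\lambda$ on $K$ with
$$\|W^*f\|\le q^{1/q}C_q(Y^*)\Bigl(\int|f|\,d\lambda\Bigr)^{1/q}\qquad(\|f\|_\infty\le1).$$
Given $f$ with $\|f\|_{L_{2q}(\lambda)}\le1$, split it into the layers $f_l=\operatorname{sgn}f\cdot\min\{(|f|-l)_+,1\}$, $l=0,1,\dots$. We have $\int|f_0|\,d\lambda\le1$, and $\int|f_l|\,d\lambda\le l^{-2q}$ for $l\ge1$. Summing over the layers and using homogeneity, we get $\|W^*f\|\le4C_q(Y^*)\|f\|_{L_{2q}(\lambda)}$ for all $f$.

Let $x_i\in X$ and $y_i\in L_\infty(\mu)$, and let $r_i$ be independent random signs. The assumption on $UW$, followed by the inequalities of Hölder, Minkowski and Khintchine, gives
$$\begin{aligned}\sum\int x_iy_i&\le\mathbb E\,\Bigl\|\sum r_ix_i\Bigr\|_1\Bigl\|W^*U^*\sum r_iy_i\Bigr\|\\&\le\Bigl\|\Bigl(\sum x_i^2\Bigr)^{1/2}\Bigr\|_1\cdot4C_q(Y^*)\sqrt{2q}\ \Bigl\|\Bigl(\sum(U^*y_i)^2\Bigr)^{1/2}\Bigr\|_\infty .\end{aligned}$$
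So $LU$ satisfies (2), and the rest of the proof of Theorem 2 applies to $LU$. ∎

## The $C(K)$ theorem

In the dual setting no approximation lemma is needed, because (1) bounds the $t$-summing norm $\pi_t$ directly.

**Theorem 6.** *Let $U\colon C(K)\to X$ have norm one, let $E\subset C(K)$ have dimension $n$, and let $1<t<\infty$. Suppose that $c=\pi_t(U|_E)>0$, and put $\beta=c/\pi_t(id_E)$. Then*
$$\gamma_U(l_\infty^k)\le\frac4\beta\quad\text{for some}\quad k>\frac\beta{32}\Bigl(\frac c3\Bigr)^t .$$

A $\frac12$-net of at most $5^n$ points in the unit ball of $E^*$ shows that $\pi_t(id_E)\le2\cdot5^{n/t}$. For $c\ge32$ we thus get $\gamma_U(l_\infty^k)\le\frac14 5^{n/t}$ with $k>\frac12 5^{-n/t}10^t$. This contains Theorem 16 of [FJS2], whose bounds are $5^\alpha$ and $5^{-\alpha}2^{t-1}$ with $\alpha=n/(t-1)$.

**Proof.** Write $C(K)^*=L_1(\mu)$, where $\mu$ is the direct sum of a maximal family of mutually singular probability measures on $K$. Apply Proposition 1 to $U^*$ with $\epsilon=\beta/2$ and $M=(c/3)^t$. In case (ii) the density is a positive measure $\lambda$ on $K$ of mass at most one, and (1) becomes
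$$\|Uf\|\le\frac\beta2\|f\|_\infty+\frac c3\|f\|_{L_t(\lambda)}\qquad(f\in C(K)).$$
Minkowski's inequality then yields $c\le\frac\beta2\pi_t(id_E)+\frac c3=\frac56c$, which is impossible. Hence (i) holds. It remains to recall that $\gamma_U(l_\infty^k)=\gamma_{U^*}(l_1^k)$, by local reflexivity. ∎

**Remark.** Corollaries 19 and 20 and Theorem 21 of [FJS2], on copies of $l_\infty^k$ and on superspaces with an unconditional basis, are deduced there from Theorem 16 and classical facts. Those deductions apply unchanged, and we do not repeat them.
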